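\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\TP{{\mathbb{TP}}}
\newcommand\cC{{\mathcal C}}
\newcommand\tp{\operatorname{top}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Tropical Halfspaces and the Upper Bound Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Joswig, a tropical polytope can be described either by its vertices or by finitely many tropical halfspaces. The known bounds for the size of one description in terms of the other come from McMullen's Upper Bound Theorem. We show that they are too large by a factor which is exponential in the dimension. For even $d$ and $m\to\infty$, the maximal number of vertices of a bounded intersection of $m$ tropical halfspaces is $2^{-\Theta(d)}$ times McMullen's bound. For all $d$ and all $n\ge Cd$, the same holds for the number of halfspaces needed to describe a tropical $d$-polytope with $n$ vertices.
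\end{abstract}

\maketitle

\section{Introduction}

A subset of $\TP^d=\RR^{d+1}/\RR(1,\dots,1)$, with coordinates $0,\dots,d$, is \emph{tropically convex} if it contains the coordinatewise maximum of $x+\lambda$ and $y+\mu$ for any two of its points $x,y$ and all $\lambda,\mu\in\RR$. The map $x\mapsto-x$ translates between this convention and the one with minima. A \emph{tropical polytope} is the tropical convex hull of a finite set, and its \emph{vertices} form the unique minimal such set; see Develin and Sturmfels~\cite{DS}. A closed \emph{tropical halfspace} is given by an inequality
\[\max_{i\in I}(x_i+a_i)\ \ge\ \max_{i\notin I}(x_i+a_i),\qquad \emptyset\ne I\subsetneq\{0,\dots,d\}.\]
It is a \emph{sector} if $|I|=1$. Joswig~\cite[Theorem~3.6]{J} showed that a set is a tropical polytope if and only if it is a bounded intersection of finitely many tropical halfspaces; see also Gaubert and Katz~\cite{GK2}.

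The present paper is about the quantitative form of this theorem. Let $V(m,d)$ be the largest number of vertices of a bounded intersection of $m$ tropical halfspaces in $\TP^d$. Let $E(n,d)$ be the least number such that every tropical polytope in $\TP^d$ with at most $n$ vertices is an intersection of at most that many tropical halfspaces. For ordinary polytopes both questions are answered by the number $U(n,d)$ of facets of the cyclic $d$-polytope with $n$ vertices~\cite{McM}.

Allamigeon, Gaubert, and Katz~\cite{AGK1} proved the tropical upper bound theorem $V(m,d)\le U(m+d+1,d)$. Working with tropical cones, they also showed that their bound is asymptotically tight if the number of inequalities is fixed and $d\to\infty$. In the other direction, $E(n,d)$ is at most of order $d\cdot U(n+d,d)$. This follows from the description of tropical polars in~\cite{AGK2} and the bound of Bayer, Peeva, and Sturmfels~\cite{BPS} for monomial ideals; see Joswig and Loho~\cite{JL}. For pure tropical polytopes the lifts of Allamigeon and Katz~\cite{AK} give $U(n,d)$. For fixed $d$ the order of growth $n^{\lfloor d/2\rfloor}$ is attained, by Kaplan et al.~\cite{KRSV}. Agnarsson~\cite{Ag} found that monomial ideals in four variables do not always reach McMullen's bound.

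We determine the loss against McMullen's bound up to a constant factor in the exponent. Here and below $c$ and $C$ are positive absolute constants, whose values may change from one occurrence to the next. Our main result, Theorem~\ref{thm:vertices}, says that for all even $d\ge4$
\[
2^{-d/2}\ \le\ \liminf_{m\to\infty}\frac{V(m,d)}{U(m,d)}\ \le\ \limsup_{m\to\infty}\frac{V(m,d)}{U(m,d)}\ \le\ C\,2^{-cd}.
\]
The previous upper bound for this ratio was $1$. We do not prove the corresponding statement for odd $d$. For exterior descriptions no parity condition is needed: by Theorem~\ref{thm:halfspaces}, for all $d\ge2$ and $n\ge Cd$,
\[2^{-Cd}\,U(n,d)\ \le\ E(n,d)\ \le\ C\,2^{-cd}\,U(n,d).\]

For $d=2k$ McMullen's bound amounts to one vertex for each $k$-set of halfspaces. In Section~\ref{sec:regular} we show that the $2k$ halfspaces at almost every tropical vertex come in $k$ pairs. Section~\ref{sec:trans} uses this to charge the vertices to $k$-sets of a special kind, called good. In Section~\ref{sec:good} we prove that good sets are exponentially rare. The reason is that many further halfspaces can be added to a good set in a way that can almost be undone.

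We close with some open problems.

\section{Generic Halfspaces and Their Ties}

A \emph{system} is a finite set of \emph{rows}. A row $H$ has real coefficients $a_{H0},\dots,a_{Hd}$, and it declares each coordinate to be \emph{positive} or \emph{negative}. Its \emph{terms} at a point $x$ are the numbers $x_i+a_{Hi}$, and $\tp(H,x)$ is the set of coordinates with the largest term. The point $x$ \emph{satisfies} $H$ if $\tp(H,x)$ contains a positive coordinate, and it \emph{violates} $H$ otherwise. The row is \emph{tight} at $x$ if $\tp(H,x)$ contains both signs. Thus tropical halfspaces are the rows in which both signs occur. Other rows appear only in auxiliary systems. Note that
\begin{equation}\label{eq:top}
\text{if $x\le x'$ and $X=\{i\mid x_i=x_i'\}$ meets $\tp(H,x')$, then $\tp(H,x)=\tp(H,x')\cap X$.}
\end{equation}

A system is \emph{generic} if its coefficients are linearly independent over $\mathbb Q$. The \emph{tie graph} of a set of rows at $x$ is the bipartite graph on these rows and all coordinates which joins $H$ to the elements of $\tp(H,x)$. The three lemmas of this section are essentially known; compare \cite{DS,Po} for the first, \cite{AGK1,DY} for the second, and \cite{AGG} for the third.

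\begin{lem}\label{lem:degrees}
In a generic system, let $F$ and $F'$ be subgraphs of the tie graphs at $x$ and $x'$. If every node has the same degree in $F$ and $F'$, then $F=F'$. In particular, tie graphs are forests.
\end{lem}

\begin{proof}
Let $y_H$ be the largest term of $H$ at $x$. Then $a_{Hi}\le y_H-x_i$, with equality on $F$. Summing over the edges gives $\sum_{F'}a_{Hi}\le\sum_Fa_{Hi}$. By symmetry equality holds, so $F=F'$. A cycle would contain two different matchings with the same degrees.
\end{proof}

\begin{lem}\label{lem:lift}
For a generic system of $n$ rows on $f+1$ coordinates there is an ordinary polytope $Q$, empty or simple of dimension $f$, with the following property. It is given by one inequality for each row and one for each coordinate. If $x$ satisfies all rows, then at some point of $Q$ the active inequalities are exactly those of the rows tight at $x$.
\end{lem}

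\begin{proof}
For large $\tau$ define $Q$ by $X\ge0$, $\sum X_i=1$ and $\sum_i\pm\tau^{a_{Hi}}X_i\ge0$, with the signs of $H$. All square minors of $(\pm\tau^{a_{Hi}})$ are non-zero, so $Q$ is empty or simple of dimension $f$.

Given $x$, substitute $X_i=\lambda_i\tau^{x_i}$ and divide each inequality by its largest power of $\tau$. As $\tau\to\infty$ the linear form of $H$ tends to $\sum_{i\in\tp(H,x)}\pm\lambda_i$. Since the tie graph is a forest, the limit forms of the tight rows are linearly independent and have a common zero with all $\lambda_i>0$. So for large $\tau$ the actual forms have a common zero nearby, and there the other inequalities are strict. Rescale this point. There are only finitely many tight sets, so one $\tau$ serves for all.
\end{proof}

We use the standard orientation argument~\cite{McM,Se}. Fix a generic linear function on a simple $f$-polytope with at most $N$ facets. The facets at a vertex split into two sets, according to whether the edge leaving the facet goes down or up. The vertex is the minimum on the intersection of the first set and the maximum on that of the second. So either set determines it, and the number of vertices is at most
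\begin{equation}\label{eq:ubt}
2\sum_{i\le f/2}\binom Ni.
\end{equation}
In particular, at most $2^f$ times \eqref{eq:ubt}, with $N=n+f+1$, sets of rows are simultaneously tight at some solution of the system in Lemma~\ref{lem:lift}.

Let $P$ be the solution set of a system. An \emph{$i$-vertex} is a coordinatewise minimal point of $P$ under the normalization $x_i=0$. The vertices of a tropical polytope are exactly the points which are $i$-vertices for some $i$; see~\cite{BSS,GK1}.

\begin{lem}\label{lem:tree}
At a $0$-vertex $v$ of a generic system exactly $d$ rows $H_1(v),\dots,H_d(v)$ are tight. Here $\tp(H_j(v),v)=\{j,p_j\}$, with $j$ positive and $p_j$ negative. The edges $e_j=(p_j,j)$ form a tree directed away from $0$. The set of tight rows determines $v$.
\end{lem}

\begin{proof}
For $j\ne0$ the coordinate $v_j$ cannot be lowered. So $j$ is the only positive top coordinate of some tight row. These $d$ rows are distinct, and the tie graph is a forest. Hence each of them has exactly two top coordinates, no other row is tight, and following $j\mapsto p_j$ leads to $0$.

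Let $w$ be a $0$-vertex with the same tight rows. By \eqref{eq:top}, applied to a translate of $w$, the set where $w-v$ is maximal is closed under $j\mapsto p_j$. So it contains $0$, whence $w\le v$ and $w=v$.
\end{proof}

We call $j$ the \emph{label} of $H_j(v)$. Distinct $0$-vertices give distinct vertices of $Q$. So the tight rows of $v$ split into two sets $K(v)$ and $K'(v)$, each of which determines $v$.

\section{Regular Vertices}\label{sec:regular}

In Sections \ref{sec:regular} to \ref{sec:good} let $d=2k$, and let $P$ be the solution set of a generic system of $m$ tropical halfspaces. The symbols $O$ and $o$ refer to $m\to\infty$ with all other parameters fixed. Fix an integer $M$. A set of $0$-vertices is \emph{negligible} if its size is at most $(C_d/M+o(1))m^k$, where $C_d$ depends only on $d$. We will twice use the following fact.
\begin{equation}\label{eq:anti}
\parbox{.85\textwidth}{A subset of $\{1,\dots,n\}^\ell$ in which no element exceeds another in every coordinate has at most $\ell n^{\ell-1}$ elements.}
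\end{equation}
Indeed, such a set meets each line of direction $(1,\dots,1)$ at most once.

For coordinates $a<b$, the \emph{breakpoint} of a row is the value of $x_a-x_b$ at which these two terms agree. For each pair $a<b$ cut $\RR$ into $M$ open intervals, each containing at most $\lceil m/M\rceil$ breakpoints. Choose the cut values so that, together with the coefficients, they are linearly independent over $\mathbb Q$. The hyperplanes on which some $x_a-x_b$ equals one of its cut values are the \emph{walls}. They divide $\TP^d$ into $O(1)$ open convex \emph{cells}, and every $0$-vertex lies in a cell. For a cell $\cC$ put
\[N_\cC(H)=\bigcup_{x\in\cC}\tp(H,x).\]
If $a,b\in N_\cC(H)$, then by convexity the breakpoint of $H$ lies in the interval that belongs to $\cC$.

\begin{lem}\label{lem:triples}
Outside a negligible set, every $0$-vertex $v$ has the following properties, where $\cC$ is its cell. Both $K(v)$ and $K'(v)$ have $k$ elements. Each $N_\cC(H_j(v))$ is a triple $\{p_j,j,\sigma_j\}$ in which $\sigma_j$ is positive. The incidence graph between the coordinates and the triples of $K(v)$ is a tree, and likewise for $K'(v)$.
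\end{lem}

\begin{proof}
Only $O(m^{k-1})$ vertices have $|K(v)|<k$ or $|K'(v)|<k$.

Suppose that $j$ is the only positive element of $N_\cC(H_j(v))$. Then all points of $P\cap\cC$ satisfy $x_j-x_{p_j}\ge v_j-v_{p_j}$. So at most one row arises in this way for given $\cC$, $j$ and $p_j$. By \eqref{eq:ubt}, applied to a facet of $Q$, each row is tight at $O(m^{k-1})$ vertices. We may therefore assume that every $N_\cC(H_j(v))$ has at least two positive elements.

Suppose that the incidence graph of the sets $N_\cC(H)$, $H\in K(v)$, has a cycle through coordinates $i_1,\dots,i_\ell$. The differences $x_{i_1}-x_{i_2},\dots,x_{i_\ell}-x_{i_1}$ sum to zero. By \eqref{eq:anti} the cells produce at most $\ell M^{\ell-1}$ combinations of intervals for them. Each combination leaves at most $\lceil m/M\rceil^\ell$ choices for the rows on the cycle. So these vertices form a negligible set, and the same holds for $K'(v)$.

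Finally, $k$ sets of size at least three on $2k+1$ coordinates can only be free of cycles if they are triples and form a tree.
\end{proof}

We sort the remaining vertices into $O(1)$ \emph{classes}, according to the cell $\cC$, the labels of $K(v)$, and all $p_j$ and $\sigma_j$. For a given class put
\[\xi_j(x)=x_j-x_{p_j},\qquad \eta_j(x)=x_{\sigma_j}-x_{p_j}.\]
For $v$ in the class and $H=H_j(v)$ let $\alpha_j(H)=a_{Hp_j}-a_{Hj}$ and $\beta_j(H)=a_{Hp_j}-a_{H\sigma_j}$. Then for all $x\in P\cap\cC$
\begin{equation}\label{eq:stair}
\xi_j(v)=\alpha_j(H),\qquad \eta_j(v)<\beta_j(H),\qquad\text{and}\qquad \xi_j(x)<\alpha_j(H)\ \Longrightarrow\ \eta_j(x)\ge\beta_j(H).
\end{equation}
So within a class $\xi_j$ determines $H_j$. Whenever $H_j$ changes, $\xi_j$ and $\eta_j$ change strictly and in opposite directions.

A vertex $v$ of a class is \emph{regular} if the labels can be partitioned into $k$ \emph{pairs} $\{j,j^*\}$ such that the following exists. There is a \emph{box} of vertices $v(h)$, $h\in\{-1,0,1\}^k$, in the class, with $v(0)=v$. For the $r$-th pair the rows $H_j(v(h))$ and $H_{j^*}(v(h))$ depend only on $h_r$. Moreover, $\xi_j$ and $\xi_{j^*}$ are strictly monotone in $h_r$, in opposite directions.

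\begin{prop}\label{prop:regular}
The $0$-vertices which are not regular form a negligible set.
\end{prop}

\begin{proof}
Otherwise, for some $\theta>0$ and arbitrarily large $m$, one class contains a set $\Omega$ of at least $\theta m^k$ vertices which are not regular. Choose $v\in\Omega$ uniformly. For a set $I$ of labels let $\Ent(I)$ be the entropy of $(H_j(v))_{j\in I}$. Let $\Lambda$ and $\Lambda'$ be the labels of $K(v)$ and $K'(v)$. Each of these sets of rows determines $v$, so
\begin{equation}\label{eq:free}
\Ent(I)=|I|\log m+O(1)\qquad\text{if $I\subset\Lambda$ or $I\subset\Lambda'$.}
\end{equation}

Fix $j\in\Lambda'$. Call $I\subset\Lambda$ \emph{sufficient} if $\Ent(I\cup\{j\})\le|I|\log m+O(1)$. By submodularity and \eqref{eq:free}, the intersection of two sufficient sets is sufficient.

Take two coordinates from the triple of $j$, and let $I$ be the set of labels on the path between them in the tree of $\Lambda$. The triples of $I\cup\{j\}$ form a cycle, along which the coordinate differences sum to zero. By \eqref{eq:stair}, each of these differences changes strictly, in a prescribed direction, whenever $\alpha$ increases for the corresponding label. So by \eqref{eq:anti} the rows with these labels take $O(m^{|I|})$ joint values, and $I$ is sufficient.

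The three paths obtained from the triple of $j$ have exactly one node in common. The empty set is not sufficient, by \eqref{eq:free}. Hence there is $j^*\in\Lambda$ with $\Ent(\{j,j^*\})\le\log m+O(1)$. If $j^*=l^*$ for $j\ne l$, then submodularity gives $\Ent(\{j,l\})\le\log m+O(1)$, contrary to \eqref{eq:free}. So we obtain $k$ pairs.

Let $Y_r=(H_j(v),H_{j^*}(v))$ for the $r$-th pair. Each value of $Y_r$ has probability at most $1/(\theta m)$, and the entropy of $Y_r$ is at most $\log m+O(1)$. By Markov's inequality, with probability at least $1-1/(2k)$ the value taken by $Y_r$ has probability at least $\theta'/m$, where $\theta'>0$ does not depend on $m$. So half of $\Omega$ lies in a product of $k$ sets of size $O(m)$.

By a theorem of Erd\H os~\cite{Er}, a subset of fixed positive density of $\{1,\dots,n\}^k$ contains a product of $k$ three-element sets, once $n$ is large. We obtain such a product inside $\Omega$. Two of its vertices which differ only in $Y_r$ are incomparable, so $\xi_j$ and $\xi_{j^*}$ change strictly in opposite directions. Hence the product is a box. Its center is a regular vertex in $\Omega$, a contradiction.
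\end{proof}

\section{Transversals}\label{sec:trans}

For each regular vertex $v$ fix its pairs and a box. Let $T_j$ consist of $j$ and its descendants in the tree with edges $e_1,\dots,e_d$.

\begin{lem}\label{lem:order}
The pairs can be ordered so that the following holds for each pair $\{j,j^*\}$. The forest formed by the edges of the earlier pairs has three distinct components $X_0,X_1,X_2$ with
\[p_j,\,p_{j^*}\in X_0,\qquad j,\,\sigma_{j^*}\in X_1,\qquad j^*,\,\sigma_j\in X_2.\]
\end{lem}

\begin{proof}
Let $\pi_j$ be the tree path from $p_{j^*}$ to $\sigma_{j^*}$. Then $\eta_{j^*}$ is the sum of the $\pm\xi_l$ along $\pi_j$, with a plus sign for edges traversed away from $0$. Move in the box so that $\xi_j$ increases, $\xi_{j^*}$ decreases, and the other pairs stay fixed. Then $\eta_{j^*}$ increases by \eqref{eq:stair}. The edge $e_{j^*}$ could only occur with a plus sign, so $e_j$ must occur with a plus sign. Thus $\sigma_{j^*}\in T_j$ and $p_{j^*}\notin T_j$. By symmetry $T_j$ and $T_{j^*}$ are disjoint. So $\pi_j$ consists of the \emph{tail}, which joins $p_{j^*}$ to $p_j$, the edge $e_j$, and the \emph{head}, which joins $j$ to $\sigma_{j^*}$ within $T_j$. The paths $\pi_j$ and $\pi_{j^*}$ have the same tail.

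Let the \emph{weight} $\omega_j$ of $e_j$ be the length of the range of $\xi_j$ on the box. We claim that $\omega_l<\omega_j$ for every other edge $e_l$ of $\pi_j$. If $e_{l^*}$ also lies on $\pi_j$, it has the sign opposite to that of $e_l$, because $T_l\cap T_{l^*}=\emptyset$. So moving the pair of $l$ from one end of the box to the other can lower $\eta_{j^*}$ by at least $\omega_l$. If $\xi_j$ is raised by one step at the same time, then $\eta_{j^*}$ still increases, by \eqref{eq:stair}. This proves the claim.

Draw an arrow from a pair to each pair which has an edge in its tail or in one of its two heads. It suffices to show that there is no directed cycle. Along a tail arrow the smaller of the two weights of a pair decreases strictly. So a cycle contains a head arrow.

Call a pair \emph{confined to $j$} if one of its edges lies in $T_j$ and has weight less than $\omega_j$. A head arrow from $\{j,j^*\}$ leads to a pair confined to $j$ or to $j^*$. If a pair is confined to $j$, then all weights on its tail are less than $\omega_j$, so its tail avoids $e_j$ and lies in $T_j$. Hence both its labels are proper descendants of $j$, and its tail arrows lead to pairs confined to $j$. Running around a cycle would therefore produce an infinite descending chain in the tree.
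\end{proof}

A \emph{transversal} of $v$ is a set $J$ containing one label from each pair. We put $B(v,J)=\{H_j(v)\mid j\in J\}$. In Lemma~\ref{lem:order} the triples of $j$ and of $j^*$ both have one element in each of $X_0,X_1,X_2$. By induction, the triples of $J$ that belong to the first $r$ pairs have no cycle and connect the same sets of coordinates as the edges of these pairs. In particular, the triples of $J$ form a tree.

\begin{lem}\label{lem:exact}
Let $J$ be a transversal of the regular vertex $v$.
\begin{enumerate}
\item There is a point $x$ with $\tp(H_j(v),x)=\{p_j,j,\sigma_j\}$ for all $j\in J$.
\item If $w$ is a $0$-vertex in the cell of $v$ with $H_j(w)=H_j(v)$ for all $j\in J$, then $w=v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the difference constraints $y_H\ge x_i+a_{Hi}$ for $H\in B(v,J)$ and all $i$, together with the reverse inequalities for $i$ in the triple of $H$. If they are inconsistent, then so are the constraints along some simple cycle. Such a cycle uses at most one reverse inequality for each $H$.

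But any choice of one coordinate from each triple consists of top coordinates at some point of the box. For $p_j$ or $j$ keep the pair of $j$ at the center, and for $\sigma_j$ move it so that $\xi_j$ decreases. So the constraints are consistent. There are no further ties, since the tie graph is a forest.

(2) For $j\in J$ we have $\xi_j(w)=\xi_j(v)$. Apply \eqref{eq:stair} to the three rows with label $j$ in the box. It shows that $\eta_j(w)$ is less than $\eta_j$ at the end of the box where $\xi_j$ is small, and greater than $\eta_j$ at the other end. So each difference of two coordinates in the triple of $j$ exceeds its value at $w$ throughout one of these two ends.

Now let $l=j^*$ with $j\in J$. By Lemma~\ref{lem:order}, the path from $p_l$ to $\sigma_l$ in the tree of triples crosses the triple of $j$ from $p_j$ to $j$. Keep the pair $\{j,l\}$ at the center, and move every other pair on this path to its favorable end. This gives a point $u$ of the box with
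\[\eta_l(w)\le\eta_l(u)<\beta_l(H_l(v)).\]
By \eqref{eq:stair} we get $\xi_l(w)\ge\xi_l(v)$. Hence $w\ge v$, and $w=v$ by minimality.
\end{proof}

Let $0<\eps\le1/200$. Consider a set $B$ of $k$ rows, a subset $Z\subset B$ with $|Z|\le\eps k$, and a point $x$ such that
\begin{enumerate}
\item[(G1)] each row of $B$ has one negative and two positive top coordinates at $x$;
\item[(G2)] no coordinate is a positive top coordinate of two rows of $B\setminus Z$.
\end{enumerate}
By (G1) the tie graph of $B$ is a tree. The tie graph of $B\setminus Z$ has $2|Z|+1$ \emph{components}, some of which may be single coordinates. Direct its edges from negative coordinates to rows and from rows to positive coordinates. By (G2) each component is then directed away from a unique coordinate, its \emph{source}. A component is \emph{upright} if its source is its coordinate nearest to $0$ in the tie graph of $B$. We call $B$ \emph{good} if $Z$ and $x$ can be chosen so that also
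\begin{enumerate}
\item[(G3)] the upright components contain at least $k/3$ rows.
\end{enumerate}
Let $g_\eps$ be the number of good sets.

\begin{prop}\label{prop:reduction}
The number of regular vertices is at most
\[7\,(3/4)^{\eps k/8}\binom mk+2^{\eps k}g_\eps+O(m^{k-1}).\]
\end{prop}

\begin{proof}
We count the couples $(v,J)$ with a given $B=B(v,J)$. The points of $P$ at which $B$ is tight form a tropically convex set, which is connected. If it meets two cells, it meets a wall. On a wall two coordinates can be merged, by keeping in each row the larger term and its sign. This gives a generic system in dimension $2k-1$. So by Lemma~\ref{lem:lift} and \eqref{eq:ubt}, all but $O(m^{k-1})$ sets $B$ determine the cell $\cC$.

By Lemma~\ref{lem:exact}(2), the couple $(v,J)$ is determined by $B$, $\cC$ and the labels of the rows of $B$. These labels form an injective choice of one of the two positive elements from each $N_\cC(H)$, $H\in B$. So there are at most $2^k$ couples for given $B$ and $\cC$. In particular, the exceptional sets $B$ contribute $O(m^{k-1})$ couples.

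Call a pair \emph{plain} if $\sigma_j=j^*$ and $\sigma_{j^*}=j$, and \emph{crooked} otherwise.

\smallskip
\emph{Vertices with $s>\eps k$ crooked pairs.} In each crooked pair select a label $j$ with $\sigma_j\ne j^*$. Since $\sigma_j\in T_{j^*}$, it is a label of another pair. For a uniformly random transversal $J$ let $q$ be the number of selected $j$ with $j,\sigma_j\in J$. Its mean is $s/4$ and $q\le s$, so $q\ge s/8$ with probability at least $1/7$.

The $k$ edges $\{j,\sigma_j\}$, $j\in J$, form a forest which covers at most $2k-q$ coordinates. So it has at most $k-q$ trees. A tree with $\ell\ge1$ edges admits $\ell+1\le2^\ell(3/4)^{\ell-1}$ injective choices of endpoints. Hence $B$ and $\cC$ admit at most $2^k(3/4)^q$ couples. Thus each of these vertices has at least $2^k/7$ transversals whose set $B$ arises from at most $2^k(3/4)^{\eps k/8}$ couples in that cell. This gives the first term.

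\smallskip
\emph{Vertices with at most $\eps k$ crooked pairs.} Choose a label in each plain pair arbitrarily. We show that this choice extends to a transversal $J$ with $B(v,J)$ good. Then each of these vertices has at least $2^{k-\eps k}$ such transversals, which gives the second term.

Let $Z$ consist of the rows from the crooked pairs, and take $x$ from Lemma~\ref{lem:exact}(1). Then (G1) and (G2) hold for every extension, and the components do not depend on the extension. Their sources are $0$ and the labels of the crooked pairs.

Let $X$ be a component of the forest formed by the edges of an initial segment of the pairs in Lemma~\ref{lem:order}. Let $t$ be its coordinate nearest to $0$ in the tree $e_1,\dots,e_d$, and let $y\in X$ be arbitrary. We claim that there are two extensions $J,J'$ to the pairs inside $X$ with the following property. Root the tree of the triples of $J$ at $t$, and that of $J'$ at $y$. Then every $l\in X\setminus\{t\}$ is preceded by the triple of its own pair in at least one of these two trees.

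We use induction. Let $\{j,j^*\}$ be the last pair inside $X$, so that $X=X_0\cup X_1\cup X_2$. The coordinates of these parts nearest to $0$ are $t$, $j$ and $j^*$. By symmetry assume $y\notin X_2$. If the pair is crooked, put $j$ into $J$ and $j^*$ into $J'$. In either case the first tree enters $X_0$ at $t$, and it enters $X_1$ at $j$ through the triple of this pair. The second tree enters $X_2$ at $j^*$ through the triple of this pair. Now apply the induction hypothesis to the three parts, exchanging the roles of the two trees for $X_2$. This proves the claim.

Take for $X$ the set of all coordinates, and $y=0$. Every component is then upright for $J$ or for $J'$. So for one of them the upright components contain at least $(k-\eps k)/2\ge k/3$ rows.
\end{proof}

\section{Good Sets Are Rare}\label{sec:good}

Here $k$ is larger than an absolute constant, and $m$ is large in terms of $k$. For each good set $B$ fix $Z$ and $x$.

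A \emph{leaf} is a coordinate of degree one in the tie graph of $B$ which is a positive top coordinate of a row in an upright component. That row is its \emph{owner}. If there are $k_1$ rows in upright components, they have $2k_1$ positive top coordinates. At most $k_1+3\eps k$ of these have further ties. So there are at least $k/4$ leaves.

The differences of the coordinates of $x$ are integer combinations of coefficients of $B$. Hence a row $H\notin B$ has distinct terms at $x$. Let $p(H)$ be its negative coordinate with the largest term, and let $D(H)$ be the set of positive coordinates with a larger term. This set may be empty. A set $W$ of leaves \emph{supports} $H\notin B$ if $D(H)\subset W$ and $p(H)$ lies in an upright component.

The proof of the next lemma uses the sampling method of Clarkson and Shor~\cite{CS}.

\begin{lem}\label{lem:support}
There is an absolute constant $\gamma>0$ such that for all but $2^{-k}\binom mk$ good sets the following holds. Every set of at least $k/24$ leaves supports at least $\gamma m$ rows.
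\end{lem}

\begin{proof}
We count the good sets $B$ with a set $W$ of at least $k/24$ leaves that supports fewer than $\gamma m$ rows, for $\gamma<1$. In this proof $C$ does not depend on $\gamma$ or $\eps$.

Let $B_1$ be the set of the $k_1$ rows in upright components. Fix $k_1$, $W$, $Z$, the set of coordinates in upright components, and $B\setminus B_1$ with its tie graph. By Lemma~\ref{lem:degrees} this tie graph is determined by its degrees. So there are at most $C^k(m/k)^{k-k_1}$ choices. They determine the differences of $x$ within each non-upright component.

Define a new system on the rows outside $B\setminus B_1$. Delete the coordinates in $W$. Merge each non-upright component into one coordinate, using these differences and keeping the largest term of each row. Declare the merged coordinates positive for all rows. The new system is generic, and it has $f+1$ coordinates, where
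\[f\le2k_1+2\eps k-k/24\le2k_1-k/32.\]
The point $x$ induces a point $\bar x$. It satisfies every row outside $B$ which is not supported by $W$. So it violates at most $\gamma m+k\le2\gamma m$ rows.

Let $B_2\subset B_1$ consist of the rows which have a positive top coordinate outside $W$. They are tight at $\bar x$, while the rows of $B_1\setminus B_2$ are violated. Deleting leaves keeps a tree connected. So $\bar x$ is determined by the fixed data and the tie graph of $B_2$. Thus each $B_2$ occurs with at most $C^k$ points $\bar x$.

We bound the number of couples $(B_2,\bar x)$ with $|B_2|=i$. Retain each row independently with probability $q=k/(\gamma m)$. With probability at least $q^i(1-q)^{2\gamma m}\ge q^i16^{-k}$, all of $B_2$ is retained and no violated row is. By Lemma~\ref{lem:lift} and \eqref{eq:ubt}, the expected number of couples for which this happens is at most
\[C^k\sum_{l\le f/2}\frac{(k/\gamma+f+1)^l}{l!}\ \le\ C^k\gamma^{-f/2}.\]
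So there are at most $C^k(\gamma m/k)^i\gamma^{-f/2}$ couples. The remaining $k_1-i$ rows of $B_1$ are among the violated ones, which leaves at most $C^k(\gamma m/k)^{k_1-i}$ choices. Altogether the number of sets $B$ is at most
\[C^k\gamma^{k_1-f/2}(m/k)^k\ \le\ C^k\gamma^{k/64}\binom mk.\]
It remains to choose $\gamma$ small.
\end{proof}

We need a uniqueness statement. Let $R$ be a set of rows and $Z\subset R$. Call a point $z$ \emph{admissible} if the following hold.
\begin{itemize}
\item The tie graph of $R$ at $z$ is a tree, and each row has exactly one negative top coordinate.
\item No coordinate is a positive top coordinate of two rows of $R\setminus Z$. Thus components, sources and upright components are defined as before.
\item Each row in a non-upright component has exactly two positive top coordinates.
\end{itemize}

\begin{lem}\label{lem:unique}
Given $R$ and $Z$, an admissible point of $\TP^d$ is determined by the top sets of the rows in $Z$, the set of sources, and the set of sources of the upright components.
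\end{lem}

\begin{proof}
Let $z\ne z'$ have the same data. Exchanging them if necessary, we can choose representatives with $z\le z'$ such that $X=\{i\mid z_i=z_i'\}$ is non-empty and $0\notin X$. Let $i\in X$ be nearest to $0$ in the tie graph at $z'$, and let $Y$ be its component at $z'$.

Suppose that $\tp(H,z')$ meets $X$ for some $H\in R$. By \eqref{eq:top} it follows that its negative element lies in $X$, since $\tp(H,z)$ contains a negative coordinate. If $H\in Z$, all of $\tp(H,z')$ lies in $X$. The first remark shows that the source of $Y$ lies in $X$.

If $Y$ is not upright, we claim that all its coordinates lie in $X$ and in the component $Y_0$ at $z$ with the same source. We descend from the source. Let $H\notin Z$ be a row whose negative top coordinate at $z'$ lies in $X\cap Y_0$. By \eqref{eq:top} the row $H$ belongs to $Y_0$, which is not upright. So $H$ has three top coordinates at $z$, as it does at $z'$. By \eqref{eq:top} again these are the same, and they lie in $X\cap Y_0$. This proves the claim.

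In both cases the coordinate of $Y$ nearest to $0$ lies in $X$. It is not $0$, so it is preceded by a row of $Z$. The top set of that row lies in $X$ and contains a coordinate nearer to $0$ than $i$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:good}
There is an absolute constant $\eps>0$ such that $2^{\eps k}g_\eps\le C\,2^{-ck}\binom mk$.
\end{prop}

\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:support} and an integer $s$ with $2^{-s}\le\gamma/4$. Choose $0<\delta<1$ with $13s^2\delta\le\gamma/16$ and $16\cdot2^{103s}\delta\le\gamma/2$, and put $t=\lfloor\delta k\rfloor$. Let $B$ be one of the $g'$ good sets which satisfy the conclusion of Lemma~\ref{lem:support}. We enlarge $B$ in many ways and show that few sets $B$ lead to the same result.

\smallskip
\emph{Choosing new rows.} The \emph{slack} of a coordinate in a row is the largest term of the row minus the term of that coordinate. For a set of rows and a point, the \emph{rival} of a coordinate is the row in which it has the least positive slack, if there is such a row. Ties are broken by a fixed order of all rows.

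At most $3k/100$ rows of $B$ are rivals of more than $100$ coordinates at $x$. Discard the leaves that they own. At least $k/6$ leaves remain. Call $H\notin B$ \emph{small} if $|D(H)|\le s$. Discard also the leaves which lie in $D(H)$ for more than $12sm/k$ small rows. At least $k/12$ leaves remain.

Let $W$ be a uniformly random subset of the remaining leaves. With probability at least $1/2$ it has at least $k/24$ elements, so it supports at least $\gamma m/2$ rows on average. Rows which are not small contribute at most $2^{-s}m\le\gamma m/4$ to this. The event $p(H)\notin W$ has probability at least $1/2$ and is independent of $D(H)\subset W$. Hence we can fix $W$ such that it supports at least $\gamma m/8$ small rows with $p(H)\notin W$.

From these rows choose a set $T$ of $t$ \emph{thieves} whose sets $D(H)$ are pairwise disjoint. Each choice excludes at most $13s^2m/k$ rows. So there are at least $(\gamma m/16)^t/t!$ such sets $T$.

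For each thief $H$ and each $i\in D(H)$, lower $x_i$ until its term in $H$ equals the term of $p(H)$. Call these leaves \emph{stolen}, their former owners \emph{victims}, and the new point $z$. There are at most $st$ stolen leaves and at most $st$ victims. Put $R=B\cup T$.

At $z$ a thief $H$ has the top set $\{p(H)\}\cup D(H)$. The rows of $B$ lose the stolen leaves and keep their other top coordinates. So the tie graph of $R$ arises from that of $B$ by attaching the thieves to upright components and moving the stolen leaves to them. Thus $z$ is admissible for $R$ and $Z$, with the same sources as $x$.

\smallskip
\emph{Recovering $z$.} Given $R$, we specify $Z$, the degrees in its tie graph, and two sets of at most $2\eps k+1$ sources. By Lemmas \ref{lem:degrees} and~\ref{lem:unique} this determines $z$. These data are subsets or multisets of size at most $3\eps k+1$ in sets of size at most $2k+1$. Fix $\eps\le\min(\delta/4,1/200)$ so small that there are at most $2^{\delta k/4}$ possibilities for large $k$.

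\smallskip
\emph{Recovering $T$.} Consider the rows of $R$ which do not have exactly two positive top coordinates at $z$. There are at most $2st$ of them. They include all victims, and the others are thieves. So at most $2^{2st}$ choices identify the victims and these thieves.

The rival of a stolen leaf, for $R$ and $z$, is its former owner. Indeed, for all other rows but its thief the slack of the leaf at $z$ is larger. If the rival of any other coordinate lies in $B$, it is also its rival for $B$ and $x$. By the choice of $W$, at most $st+100st$ coordinates therefore have a victim as their rival. So at most $2^{101st}$ choices identify the stolen leaves. The remaining thieves are the rows tied to them.

\smallskip
We have shown that
\[g'\,\frac{(\gamma m/16)^t}{t!}\ \le\ \binom m{k+t}\,2^{\delta k/4}\,2^{103st}.\]
Using $t!\le(\delta k)^t$ and $\binom m{k+t}\le\binom mk(m/k)^t$, we get $g'\le2^{-t+\delta k/4}\binom mk$. Since $g_\eps\le g'+2^{-k}\binom mk$ and $\eps\le\delta/4$, the claim follows.
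\end{proof}

\section{The Number of Vertices}

A product of $k$ planar staircases attains the fraction $k!/k^k$ of McMullen's bound, which is roughly $e^{-k}$. The following construction does better for large $k$.

\begin{prop}\label{prop:lower}
For fixed $k\ge2$ we have $V(m,2k)\ge(1-o(1))\,2^{-k}\binom mk$.
\end{prop}

\begin{proof}
Let $n=m-2k-1$ and $\theta=1/(2n)$. Color $1,\dots,n$ with the two residues modulo $2$, in alternating blocks of length $\lfloor\sqrt n\rfloor$. Name the coordinates $s_0=0,s_1,\dots,s_k$ and $q_1,\dots,q_k$.

For $1\le t\le n$ define row $t$ as follows. The coordinate $s_r$ has coefficient $rt$. It is negative if $r<k$ and $t$ has color $r+1$, and positive otherwise. The coordinate $q_r$ is positive. Its coefficient is $(r-1-\theta)t$ if $t$ has color $r$. Otherwise it is so small that the term never matters below.

Choose $t_1,\dots,t_k$ with $t_r+1<t_{r+1}$ such that $t_r$ and $t_r+1$ have color $r$. There are $(1-o(1))2^{-k}\binom mk$ choices. Define $x$ by
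\[x_0=0,\qquad x_{s_r}=x_{s_{r-1}}-(t_r+1),\qquad x_{q_r}=x_{s_{r-1}}+\theta t_r.\]
In row $t$ the term of $s_r$ exceeds that of $s_{r-1}$ by $t-t_r-1$. If $t$ has color $r$, the term of $q_r$ exceeds that of $s_{r-1}$ by $\theta(t_r-t)$, which has absolute value less than $1/2$.

Let $t_{r-1}+1<t\le t_r$, where the left inequality is void for $r=1$. Then $s_{r-1}$ has the largest term among the $s_i$, by a margin of at least $1$. Either $s_{r-1}$ is positive, or the term of $q_r$ is at least as large. Row $t_r$ has the top set $\{s_{r-1},q_r\}$, and row $t_r+1$ has the top set $\{s_{r-1},s_r\}$. In both only $s_{r-1}$ is negative. For $t>t_k+1$ the top coordinate is $s_k$. So $x$ satisfies all rows.

If a solution $y\le x$ has $y_0=0$, then rows $t_r$ and $t_r+1$ show by induction on $r$ that $y=x$. So $x$ is a $0$-vertex. Finally add $2k+1$ sectors which contain all these points and have a bounded intersection.
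\end{proof}

\begin{thm}\label{thm:vertices}
There are absolute constants $c,C>0$ such that for every even $d\ge4$
\[2^{-d/2}\ \le\ \liminf_{m\to\infty}\frac{V(m,d)}{U(m,d)}\ \le\ \limsup_{m\to\infty}\frac{V(m,d)}{U(m,d)}\ \le\ C\,2^{-cd}.\]
\end{thm}

\begin{proof}
Let $d=2k$, so that $U(m,d)=(1+o(1))\binom mk$. The lower bound is Proposition~\ref{prop:lower}.

Let $P$ be a non-empty bounded intersection of $m$ tropical halfspaces. Raise the positive coefficients and lower the negative ones by at most $\nu$, so that the system becomes generic. Its solution set $P_\nu$ contains $P$ and is connected. For small $\nu$ it misses the boundary of a fixed bounded neighborhood of $P$. So it is bounded, and it is a tropical polytope by Joswig's theorem. Along a suitable sequence $\nu\to0$ the vertices of $P_\nu$ converge. Their limits lie in $P$ and generate $P$. Hence it suffices to treat generic systems.

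For large $k$, Propositions \ref{prop:regular}, \ref{prop:reduction} and~\ref{prop:good} bound the number of $0$-vertices by
\[C\,2^{-ck}\binom mk+\bigl(C_d/M+o(1)\bigr)m^k.\]
The same holds for the $i$-vertices, for each of the $d+1$ coordinates $i$. Let $m\to\infty$ and then $M\to\infty$. The finitely many small values of $k$ are covered by \eqref{eq:ubt} after enlarging $C$.
\end{proof}

\section{Exterior Descriptions}

In this section $d\ge2$ is arbitrary and $k=\lfloor d/2\rfloor$. The next lemma is a counting relative of Dushnik's problem on suitable families of linear orders~\cite{Du}.

\begin{lem}\label{lem:orders}
Let $d$ linear orders on an $n$-element set be given, and let $i\ge d/5$. Then at most $C\,2^{-cd}\,n^i/i!$ subsets of size $i$ have the property that each of their elements is the first of the subset in some order.
\end{lem}

\begin{proof}
We may assume that $d$ is large. Draw $i$ elements independently and uniformly. Let $\nu(x)$ be the number of orders in which $x$ strictly precedes all elements drawn so far. The draws can only form a subset with the stated property if no element with $\nu=0$ is ever drawn. So it suffices to show the following: except with probability $C2^{-cd}$, a constant fraction of all elements has $\nu=0$ after $d/10$ draws.

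Suppose that $1\le a\le\nu(x)<2a$ on a set $X$. Let $X_l$ be the set of $x\in X$ for which order $l$ counts towards $\nu(x)$. Drawing a uniform element of $X$ lowers $\sum_X\nu$ on average by at least
\[\sum_l\frac{|X_l|^2}{2|X|}\ \ge\ \frac{a^2|X|}{2d}.\]
So it raises the sum of $\varphi=(\nu+1)^{-1/2}$ over $X$ on average by at least $c\,a^{1/2}|X|/d$.

Now let $X$ be any non-empty set on which $\nu\ge1$. For some power of two $a$, at least $a^{-1/2}|X|/4$ of its elements have $a\le\nu<2a$. Hence drawing a suitable element of $X$ raises $\sum_X\varphi$ by at least $\kappa|X|/d$, where $\kappa>0$ is absolute. Apply this to the set of those elements of $X$ which raise $\sum_X\varphi$ by less than $\kappa|X|/(2d)$. It follows that they make up less than half of $X$. Therefore
\begin{equation}\label{eq:step}
\text{with probability at least $|X|/(2n)$, the next draw raises $\textstyle\sum_X\varphi$ by at least $\kappa|X|/(2d)$.}
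\end{equation}

As long as fewer than half of the elements have $\nu=0$, use \eqref{eq:step} with $X=\{\nu\ge1\}$. By the Chernoff bound, except with probability $C2^{-cd}$, the mean of $\varphi$ is at least a positive constant after $\lfloor d/20\rfloor$ draws. Then a fraction $\theta_L$ of the elements has $\nu\le L$, for absolute constants $\theta_L>0$ and $L$.

Suppose that a fraction $\theta_\ell$ has $\nu\le\ell$, where $1\le\ell\le L$. As long as the fraction with $\nu<\ell$ is below $\theta_\ell/2$, use \eqref{eq:step} with $X=\{\nu=\ell\}$. Since $0<\varphi\le1$, a successful draw moves at least $\kappa|X|/(2d)$ elements to $\{\nu<\ell\}$. So after $\lfloor d/(20L)\rfloor$ further draws a constant fraction $\theta_{\ell-1}$ has $\nu\le\ell-1$, again except with probability $C2^{-cd}$. After $L$ such rounds we are done.
\end{proof}

\begin{thm}\label{thm:halfspaces}
There are absolute constants $c,C>0$ such that for all $d\ge2$ and $n\ge Cd$
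\[2^{-Cd}\,U(n,d)\ \le\ E(n,d)\ \le\ C\,2^{-cd}\,U(n,d).\]
\end{thm}

\begin{proof}
Let $P$ be generated by $n$ points. Take $d+1$ sectors which contain $P$ and have a bounded intersection $\Sigma$. A point $x$ lies outside $P$ if and only if, for some $i$, no generator $p$ satisfies $p\le x$ under the normalization $p_i=x_i=0$; see \cite[Proposition~2.9]{J}. We bound the number of halfspaces needed to cut off these points of $\Sigma$ for $i=0$. The reduction to orthants is as in~\cite{AGK2,JL}.

Identify $\TP^d$ with $\RR^d$ by $x_0=0$, and let $\Sigma\subset[-L,L]^d$. Add $d$ auxiliary points, the $j$-th having the entry $2L$ in position $j$ and $-2L$ elsewhere. Perturb all $n+d$ points slightly and generically. Consider the vectors $b$ such that none of the points is smaller than $b$ in every coordinate. Their negatives $y=-b$ solve the system with the rows $\max_{j\ge1}(y_j+p_j)\ge y_0$, which we may take to be generic. Maximal vectors $b$ correspond to its $0$-vertices.

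Let $x\in\Sigma$ dominate no generator. Then for some $\mu>0$ and all small perturbations there is a maximal $b\ge x+\mu$, and these $b$ are bounded. Let the perturbation tend to zero along a suitable sequence. For the limits $b$, the halfspaces $\max_{j\ge1}(x_j-b_j)\ge x_0$ contain $P$, and they cut off all such $x$. So it suffices to count the $0$-vertices.

Each $0$-vertex is determined by $K$ or by $K'$, and one of these has at most $k$ rows. The row with label $j$ has the top set $\{0,j\}$. So its point has the largest $j$-th coordinate among the points of all tight rows. Apply Lemma~\ref{lem:orders} to the generators in $K$ or $K'$. For $d\ge5$ the number of $0$-vertices is thus at most
\[C\,2^{-cd}\sum_{i\le k}\frac{(n+d)^i}{i!}\ +\ 2^{d+1}\sum_{i<d/5}\frac{n^i}{i!}.\]
We have $U(n,d)\ge(n-d)^k/k!$ and $k\ge2d/5$. If $n/d$ exceeds a large enough constant, both terms are at most $C2^{-cd}U(n,d)$ with a smaller $c$. The factor $d+1$ for the choice of $i$ and the $d+1$ sectors are absorbed by the constants. For $d<5$ use \eqref{eq:ubt} instead.

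For the lower bound we use a product of staircases, as in~\cite{KRSV}. Let $b=\lfloor(n-d)/k\rfloor$ and $L>b$. For $1\le r\le k$ and $1\le t\le b$ take the point of $\RR^d$ with entries $t,-t$ in positions $2r-1,2r$ and $-L$ elsewhere. Add the $d$ points $u_j$ with entry $L$ in position $j$ and $-L$ elsewhere. Let $P$ be the tropical convex hull of all these points.

Consider the $(b-1)^k$ points with entries $t_r+\frac12,\,-t_r-\frac12$ in positions $2r-1,2r$, where $1\le t_r<b$, and with last entry $0$ if $d$ is odd. None of them dominates a generator, so none lies in $P$. The maximum $y$ of two different ones dominates a generator $p$. Then $y$ is the maximum of $p$ and the translates $u_j+(y_j-L)$ in $\RR^{d+1}$, so $y\in P$. The complement of a tropical halfspace is tropically convex. Hence a halfspace containing $P$ excludes at most one of these points. This gives $E(n,d)\ge(b-1)^k\ge2^{-Cd}U(n,d)$.
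\end{proof}

\section{Concluding Remarks}

In both directions of Joswig's theorem, tropical polytopes fall exponentially short of the cyclic polytopes. We made no attempt to optimize the constants, and the values of $c$ given by the proofs are very small. Several questions remain.

\begin{enumerate}
\item Does Theorem~\ref{thm:vertices} hold for odd $d$? We expect so, but we have no proof. The spare dimension invalidates the count at the end of the proof of Lemma~\ref{lem:triples}, and at least one tight row has no partner.
\item Does the upper bound for $V(m,d)$ hold as soon as $m\ge Cd$, as the one for $E(n,d)$ does? Our proof needs $m$ to be large in terms of $d$, because of Proposition~\ref{prop:regular}.
\item What are the exact exponential rates? In particular, can the factor $2^{-d/2}$ from Proposition~\ref{prop:lower} be improved exponentially?
\end{enumerate}

\end{document}
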